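\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\im}{im}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\done}{\hfill$\blacksquare$\par\vspace{0.1in}}

\begin{document}
\title{Adiabatic Limits and Rumin's Complex\\ on Filtered Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We blow up a Riemannian metric along an arbitrary Lie filtration of the
tangent bundle of a closed manifold. We prove that in every degree the
harmonic forms are asymptotic to the harmonic forms of Rumin's complex.
For a distribution of corank $p$ the relative error is $O(\ep^{1/(p+1)})$,
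and this exponent is optimal for every $p$. If the cohomology of the
osculating algebras has a single weight in the given degree, the harmonic
forms converge in $C^\infty$ and have a complete expansion in $\ep^2$.
This extends Ge's theorem on contact manifolds. Without the condition on
weights the normalized harmonic forms may tend weakly to zero, already in
dimension four.
\end{abstract}

\section{Introduction}

Rumin's complex is a substitute for the de Rham complex, first defined on
contact manifolds \cite{R94} and then on Carnot-Carath\'eodory spaces
\cite{R99,R01}. The purpose of this paper is to prove that it governs the
adiabatic limit of harmonic forms on all these spaces.

Adiabatic limits of harmonic forms were related to spectral sequences by
Mazzeo-Melrose \cite{MM} and Forman \cite{Fo}. For contact manifolds,
Ge \cite{Ge} settled a conjecture of Gromov \cite{Gr}: the rescaled and
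normalized harmonic forms converge in $L^2$, along a subsequence, to
nonzero Rumin harmonic forms. Rumin \cite{R00} then obtained the limits of
the resolvents and the spectra, and Albin-Quan \cite{AQ} described the heat
kernels for all times (see also Kitaoka \cite{Ki} for the Sasakian case).
These papers work with a contact form $\theta$ and a metric of the form
$d\theta(\cdot,J\cdot)$ on its kernel. Beyond contact geometry, the closest
results known to us concern Carnot groups. There Rumin \cite{R99} showed
that the near-cohomology concentrates on his complex, and Baldi-Franchi
\cite{BF} studied the $\Gamma$-limits of the energies. For closed manifolds,
the study of general adiabatic limits was proposed in \cite{Ge}, and Haller
\cite{Ha} raised the case of $(2,3,5)$ distributions.

We treat every closed filtered manifold, with any metric and in any degree.
In general Rumin forms of one degree have several weights, and then the
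Rumin harmonic forms themselves depend on the parameter $\ep$. We show that
the literal extension of Ge's theorem is false in this situation. What
remains true is that the two kinds of harmonic forms approach each other
at a polynomial rate. When there is only one weight we obtain smooth
convergence. When this holds in two consecutive degrees we also obtain the
asymptotics of the eigenvalues.

The main step is an estimate which uses Cartan's formula in place of a
Weitzenb\"ock formula, and descends the filtration one layer at a time.
It is a quantitative form of the classical argument for the vanishing of
cohomology of nilpotent Lie algebras (cf. Dixmier \cite{Di}). We also use
Rumin's retraction \cite{R99,R01}, formal solutions in the manner of
\cite{MM,Fo}, and the device of Prager-Synge \cite{PS} of comparing a closed
approximation with a coclosed one. Hypoelliptic theory, which we quote from
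Dave-Haller \cite{DH}, enters only in Theorem \ref{t:pure}.

\section{Statement of Results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, with
an orthogonal decomposition $TM=A_1\oplus\cdots\oplus A_r$. Put
$T^j=A_1\oplus\cdots\oplus A_j$, and $T^j=TM$ for $j>r$. We assume that $M$
is {\bf filtered}, that is,
$[\Gamma(T^i),\Gamma(T^j)]\subset\Gamma(T^{i+j})$. The bracket makes
$\bigoplus_j A_{j,x}$ a graded nilpotent Lie algebra $\fg_x$, the osculating
algebra, which may vary with $x$. Let $Q=\sum_j j\,\mathrm{rank}\,A_j$, and
$$ g_\ep=g_{A_1}\oplus\ep^{-2}g_{A_2}\oplus\cdots\oplus\ep^{-2(r-1)}g_{A_r},
\qquad 0<\ep\le1 . $$
This includes the anisotropic blow-up of any equiregular
Carnot-Carath\'eodory manifold. For $r=2$ the bracket condition is empty, so
it also includes the metrics $g_A\oplus\ep^{-2}g_{A^\perp}$ for an arbitrary
distribution $A$.

Give $A_j^*$ the weight $j$, and let $\Lambda^{k,w}$ be the bundle of
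$k$-forms of total weight $w$. Then $d=d_0+d_1+\cdots$, where $d_j$ raises
weights by $j$. The operator $d_0$ is a bundle map, equal at $x$ to the
Chevalley-Eilenberg differential of $\fg_x$. Let $\Theta_\ep$ be
multiplication by $\ep^w$ on $\Lambda^{k,w}$, and put
$$ d_\ep=\Theta_\ep\, d\,\Theta_\ep^{-1}=d_0+\ep d_1+\ep^2d_2+\cdots . $$
(This is $\ep$ times the operator $d_\ep$ of \cite{Ge}.) Adjoints, inner
products and unmarked norms are those of $L^2(g)$. In each degree
$\|\Theta_\ep\omega\|$ is a constant multiple of the $L^2(g_\ep)$-norm
$\|\omega\|_{g_\ep}$. So $\omega$ is $g_\ep$-harmonic if and only if
$u=\Theta_\ep\omega$ satisfies $d_\ep u=d_\ep^*u=0$. We call such a $u$
$d_\ep$-harmonic.

Define $\sigma:\Lambda^{k+1,w}\to\Lambda^{k,w}$ to be the Moore-Penrose
inverse of $d_0:\Lambda^{k,w}\to\Lambda^{k+1,w}$ if this map has constant
rank, and to be zero otherwise. Then $\Pi=1-d_0\sigma-\sigma d_0$ is the
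orthogonal projection onto a smooth graded subbundle
$E\subset\Lambda T^*M$. Put $\cR^k=\Gamma(E^k)$ and
$$ q=\sum_{i\ge0}\bigl(-\sigma(d-d_0)\bigr)^i\sigma,\qquad R=1-dq-qd,\qquad
d_c=\Pi\, d R:\cR^k\to\cR^{k+1}. $$
The sum is finite because $d-d_0$ raises weights. If the Betti numbers of
$\fg_x$ are constant, as Rumin assumes, then $E=\ker d_0\cap\ker d_0^*$ and
$(\cR,d_c)$ is Rumin's complex. If they jump, it is a larger complex in
which only the blocks of constant rank have been removed. In both cases it
is the same for all the metrics $g_\ep$, and $R$ identifies its cohomology
with $H^*(M)$ (cf. \S3).

For $c\in H^k(M)$ let $\omega_\ep(c)$ be the $g_\ep$-harmonic form in $c$.
The {\bf Rumin harmonic form} $\rho_\ep(c)$ is the element of least
$g_\ep$-norm in the $L^2$-closure of the set of $d_c$-cocycles representing
$c$. It is annihilated, as a distribution, by $d_c$ and by the
$g_\ep$-adjoint of $d_c$.

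Let $\nu_j$ be the least $\nu\ge1$ such that $(\mathrm{ad}_X^*)^\nu=0$ on
$\Lambda^k\fg_x^*$ for all $x$ and all $X\in A_{j,x}$. The operator
$\mathrm{ad}^*_X$ lowers weights by $j$, and the weights of $k$-forms lie
between $k$ and $k+Q-n$. Hence $\nu_j\le1+(Q-n)/j$. Also $\nu_r=1$, since
$A_r$ is central. Set
$$ \gamma=\frac1{\nu_1\nu_2\cdots\nu_r}. $$

\begin{thm}\label{t:main}
On every closed filtered manifold, and for every degree $k$, there is a
constant $C$ such that
$$ \|\omega_\ep(c)-\rho_\ep(c)\|_{g_\ep}\le C\ep^{\gamma}\,
\|\omega_\ep(c)\|_{g_\ep},\qquad c\in H^k(M),\quad 0<\ep\le1 . $$
In particular, if $A$ is any distribution of corank $p$ and
$g_\ep=g_A\oplus\ep^{-2}g_{A^\perp}$, the estimate holds with the exponent
$1/(p+1)$.
\end{thm}

Call the degree $k$ {\bf pure} of weight $w$ if $H^k(\fg_x)$ is concentrated
in weight $w$ for every $x$. Its dimension is allowed to jump. In a pure
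degree $\rho_\ep(c)=\rho(c)$ is smooth and independent of $\ep$
(cf. \S3).

\begin{thm}\label{t:pure}
Suppose the degree $k$ is pure of weight $w$.

(1) For every $c\in H^k(M)$ there is an asymptotic expansion in the
$C^\infty$ topology
$$ \omega_\ep(c)\sim R\rho(c)+\ep^2\omega^{(1)}+\ep^4\omega^{(2)}+\cdots . $$
Moreover $\ep^{-w}\Theta_\ep\omega_\ep(c)=\rho(c)+O(\ep)$ in $C^\infty$.

(2) Suppose also that the degree $k+1$ is pure of weight $w+\ell$,
$\ell\ge1$. Let $\lambda_j(\ep)$ be the $j$-th eigenvalue of the Laplacian
of $g_\ep$ on coexact $k$-forms, and $\lambda_j$ that of the Friedrichs
extension of $d_c^*d_c$ on $d_c^*\cR^{k+1}$. Then for every $j\ge1$
$$ \lim_{\ep\to0}\ep^{2-2\ell}\lambda_j(\ep)=\lambda_j>0 . $$
\end{thm}

By (1), in a pure degree any sequence of $d_\ep$-harmonic forms of norm one,
with $\ep\to0$, has a subsequence converging in $C^\infty$ to a nonzero
Rumin harmonic form. On a contact manifold all degrees are pure, so this
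contains Theorem 2.1 of \cite{Ge}, with no condition on the metric. All
degrees are also pure for a $(2,3,5)$ distribution, with $\ell=1,3,2,3,1$
(cf. \cite{Ha}). There the coexact eigenvalues in degrees $0,\dots,4$ have
the orders $1,\ep^4,\ep^2,\ep^4,1$. The degree one is pure on every
equiregular Carnot-Carath\'eodory manifold.

The last two results show that the exponent in Theorem \ref{t:main} and
the hypothesis in Theorem \ref{t:pure} are needed.

\begin{thm}\label{t:sharp}
For every $p\ge1$ there are a closed Riemannian manifold, a bracket
generating distribution of step two and corank $p$ with constant osculating
algebra, and nonzero classes $c_\ep\in H^{p+1}(M)$, such that for all small
$\ep$
$$ \|\omega_\ep(c_\ep)-\rho_\ep(c_\ep)\|_{g_\ep}\ge C^{-1}\ep^{1/(p+1)}\,
\|\omega_\ep(c_\ep)\|_{g_\ep}. $$
\end{thm}

A hyperplane field whose Levi form has constant rank $2m>0$ has the
osculating algebra $\mathfrak h_{2m+1}\oplus\RR^l$, where $\mathfrak h_{2m+1}$
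is the Heisenberg algebra. The group $H^i(\mathfrak h_{2m+1})$ has weight
$i$ for $i\le m$ and weight $i+1$ for $i>m$. So the degree $k$ fails to be
pure exactly when $m<k\le m+l$.

\begin{thm}\label{t:fail}
(1) For all $m,l\ge1$ and $m<k\le m+l$ there is a closed Riemannian manifold
with a hyperplane field of type $\mathfrak h_{2m+1}\oplus\RR^l$, which carries
$d_\ep$-harmonic $k$-forms $u_\ep$ such that $\|u_\ep\|=1$ and $u_\ep\to0$
weakly in $L^2$.

(2) There is a closed Engel manifold with $b_2>0$, and a metric on it, such
that every family of $d_\ep$-harmonic $2$-forms of norm one tends weakly to
zero.
\end{thm}

Thus, for hyperplane fields of constant Levi rank and for Engel structures,
Ge's conclusion holds on all manifolds of a given type if and only if the
degree is pure. We do not know the best exponent in Theorem \ref{t:main} when
$r\ge3$, nor whether $\rho_\ep(c)$ is always smooth in degrees which are not
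pure.

Throughout, $C$ stands for positive constants independent of $\ep$.

\section{Geometry of Filtered Manifolds}

The first lemma is due to Rumin \cite{R99,R01}. We give the proof because
our $\sigma$ may invert only a part of $d_0$.

\begin{lem}\label{l:rumin}
One has $Rd=dR$, $R\Pi R=R$ and $\Pi R\Pi=\Pi$. Moreover
\begin{equation}\label{e:chain}
 Rd_c=dR\ \mbox{ on }\cR,\qquad d_c\,\Pi R=\Pi R\,d\ \mbox{ on }\Omega(M).
\end{equation}
The pair $(\cR,d_c)$ is a complex, and $R$ and $\Pi R$ induce mutually
inverse isomorphisms between its cohomology and $H^*(M)$.
\end{lem}
\pf Clearly $Rd=dR$. We have $\sigma^2=0$ and $\sigma d_0\sigma=\sigma$,
hence $\Pi\sigma=\sigma\Pi=0$. With $\delta=d-d_0$,
$$ q=(1+\sigma\delta)^{-1}\sigma=\sigma(1+\delta\sigma)^{-1},\qquad
\sigma d\sigma=\sigma+\sigma\delta\sigma . $$
Therefore $\sigma dq=qd\sigma=\sigma$ and $\sigma q=q\sigma=0$, which give
$\sigma R=R\sigma=0$. It follows that $qR=0$, $R^2=R$ and $R\Pi R=R$. From
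$\Pi q=q\Pi=0$ we get $\Pi R\Pi=\Pi$. These identities imply (\ref{e:chain})
and $d_c^2=0$. Finally, the two compositions of $R$ and $\Pi R$ are the
identity of $\cR$ and $1-dq-qd$. \done

\begin{lem}\label{l:weight}
If the degree $k$ is pure of weight $w$, then $E^k\subset\Lambda^{k,w}$.
\end{lem}
\pf For $v\ne w$ the sequence
$\Lambda^{k-1,v}\to\Lambda^{k,v}\to\Lambda^{k+1,v}$ given by $d_0$ is exact
at every point. The ranks of the two maps are lower semicontinuous and have
constant sum, so both are constant. Hence $d_0\sigma+\sigma d_0=1$ on
$\Lambda^{k,v}$. \done

We now recall some facts from \cite{DH}. A closed filtered manifold has a
calculus of operators $\Psi^s$, in which a derivative along $T^j$ has order
$j$. Operators of order zero are bounded on $L^2$, and those of negative
order are compact. The principal symbol at $x$ acts on the smooth vectors
of each nontrivial irreducible unitary representation $\pi$ of $\exp\fg_x$,
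compatibly with products and adjoints. An operator is called Rockland if
this action is injective for all $x$ and $\pi$. The following statements are
Theorem B of \cite{DH} and two consequences, drawn there, of its Theorem A.
\begin{enumerate}
\item[(a)] If each $d_j$ is regarded as an operator of order $j$, the symbol
sequence of the de Rham complex is exact in every such $\pi$.
\item[(b)] For every real $s$ and every vector bundle there is an operator
in $\Psi^s$ which has an inverse in $\Psi^{-s}$.
\item[(c)] If $\Box\in\Psi^0$ is self-adjoint and Rockland, its kernel is a
finite dimensional space of smooth sections, and there is $G\in\Psi^0$ such
that $G\Box=\Box G$ is the orthogonal projection onto $(\ker\Box)^\perp$.
\end{enumerate}

\begin{lem}\label{l:hodge}
If the degree $k$ is pure, there is an orthogonal decomposition of smooth
sections
$$ \cR^k=(\ker d_c\cap\ker d_c^*)\oplus d_c\cR^{k-1}\oplus d_c^*\cR^{k+1}. $$
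Under the hypothesis of Theorem \ref{t:pure}(2), the Friedrichs extension of
$d_c^*d_c$ on $d_c^*\cR^{k+1}$ has an infinite, discrete and positive
spectrum.
\end{lem}
\pf The components of $R$, $\Pi$ and $d_c$ from weight $v$ to weight $v'$
have order at most $v'-v$. Taking symbols with these orders in Lemma
\ref{l:rumin}, we see that the symbol sequence of $d_c$ is a retract of that
of $d$. By (a) it is exact in every $\pi$.

By (b), choose invertible operators $\Lambda_\pm$ on $\cR^{k\pm1}$ which
preserve weights and have order $\pm(w-v)$ on the part of weight $v$. By
Lemma \ref{l:weight}, the operators $P_-=d_c\Lambda_-$ and $P_+=\Lambda_+d_c$
have order zero, and their symbol sequence is exact at $E^k$. Hence
$\Box=P_-P_-^*+P_+^*P_+$ is Rockland. Its kernel is
$\ker d_c\cap\ker d_c^*$, while $\im P_-=\im d_c$ and $\im P_+^*=\im d_c^*$.
So (c) gives the decomposition.

For $f\in d_c^*\cR^{k+1}$ we have $f=GP_+^*\Lambda_+d_cf$. Under the second
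hypothesis $\Lambda_+$ has order $-\ell$, so $GP_+^*\Lambda_+$ is compact.
Thus the spectrum is discrete and positive. It is infinite unless the
differential operator $d_c$ vanishes on $\cR^k$. In that case $Rd=0$ on
$k$-forms, and every exact $(k+1)$-form $\eta$ has a primitive $q\eta$
supported in the support of $\eta$. This is false for the Thom form of a
small $(n-k-1)$-sphere. \done

In a pure degree the norms $\|\cdot\|_{g_\ep}$ on $\cR^k$ are proportional
to each other. So $\rho_\ep(c)$ is the component in
$\ker d_c\cap\ker d_c^*$ of any cocycle representing $c$. It is therefore
smooth and independent of $\ep$, as claimed in \S2.

\section{{\it A priori} Estimates}

Nothing is assumed in this section about the rank of $d_0$. Fix a metric
connection $\nabla$ on $TM$ which preserves each $A_j$. For
$X\in\Gamma(A_j)$ define a skew-adjoint operator on forms by
$$ \hat X=\ep^j\bigl(\nabla_X+\tfrac12\mathrm{div}X\bigr). $$
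Let $\cA$ be the algebra generated by $\ep$, the smooth endomorphisms of
$\Lambda T^*M$, and all the $\hat X$. Let $\cA^s$ be the span of the
products with at most $s$ factors $\hat X$. An element $S\in\cA$ is a
polynomial in $\ep$, and $S|_{\ep=0}$ is a bundle map. Write
$$ D_\ep=d_\ep+d_\ep^*,\qquad N_X=d_0\,i(X)+i(X)\,d_0 . $$
At a point $x$, the map $N_X$ is the coadjoint action of $X(x)$ on
$\Lambda\fg_x^*$.

\begin{thm}\label{t:apr}
Fix $K\ge0$. Let $u$ be a $k$-form with $\|u\|=1$, lying in the span of the
eigenforms of $D_\ep^2$ with eigenvalues at most $K\ep^2$. The following
estimates hold with constants independent of $u$ and $\ep$.

(1) If $X\in\Gamma(A_j)$ and $N_X^\nu=0$ on $k$-forms, then
$$ \|\hat X^iu\|\le C\ep^{\,i\gamma_j/\nu},\qquad 0\le i\le\nu, $$
where $\gamma_j=1/(\nu_{j+1}\cdots\nu_r)$ and $\gamma_r=1$.

(2) For every $S\in\cA$ one has $\|Su-S|_{\ep=0}\,u\|\le C\ep^\gamma$.

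(3) $\|d_0u\|+\|d_0^*u\|+\|u-\Pi u\|\le C\ep^\gamma$.
\end{thm}

The proof rests on three lemmas. Using local orthonormal frames and a
partition of unity $\sum\chi^2=1$, choose finitely many vector fields $X_a$,
each a section of one of the $A_j$, such that $X=\sum_a g(X,X_a)X_a$ for all
$X$. Put $\theta^a=g(X_a,\cdot)$. For $X\in\Gamma(A_j)$ we then have
\begin{equation}\label{e:frame}
 \hat X\equiv\sum_a\theta^a(X)\hat X_a \pmod{\ep\cA^0}.
\end{equation}
Define norms, and left ideals of $\cA$, by
$$ \|u\|_s=\sum_{t\le s}\ \sum_{a_1,\dots,a_t}
\|\hat X_{a_1}\cdots\hat X_{a_t}u\|,\qquad
\cI_j=\ep\cA+\sum_{i>j}\ \sum_{Z\in\Gamma(A_i)}\cA\hat Z . $$

\begin{lem}\label{l:alg}
(1) Each $\cI_j$ is a two-sided ideal, stable under adjoints. If
$X\in\Gamma(A_j)$, then $[\hat X,\cA^s]\subset\cI_j\cap\cA^s$.

(2) If $S\in\cA^t$, then $\|Su\|_s\le C\|u\|_{s+t}$ for all forms $u$.

(3) $d_\ep\equiv d_0+\sum_a\theta^a\wedge\hat X_a \pmod{\ep\cA^0}$.
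\end{lem}
\pf If $\phi$ is a bundle map, then $[\hat X,\phi]=\ep^j\nabla_X\phi$. If
$Y\in\Gamma(A_i)$, then $[\hat X,\hat Y]$ is $\ep^{i+j}$ times the sum of
$\nabla_{[X,Y]}$ and a bundle map. Since $[X,Y]\in\Gamma(T^{i+j})$,
$$ [\hat X,\hat Y]\equiv\hat Z\pmod{\ep\cA^1}, $$
where $Z$ is the $A_{i+j}$-component of $[X,Y]$, and $Z=0$ if $i+j>r$. This
proves (1). Together with (\ref{e:frame}), the first formula also proves (2).

The difference $d-\sum\theta^a\wedge\nabla_{X_a}$ is a bundle map. It does
not lower weights, and its weight preserving part is $d_0$. Conjugation by
$\Theta_\ep$ gives (3). \done

\begin{lem}\label{l:ell}
For every $s\ge0$ and all forms $u$,
$$ \|u\|_{s+1}\le C\bigl(\|D_\ep u\|_s+\|u\|\bigr). $$
\end{lem}
\pf Let $c_a=\theta^a\wedge{}-i(X_a)$, so that
$c_ac_b+c_bc_a=-2g(X_a,X_b)$. By Lemma \ref{l:alg},
$D_\ep\equiv\sum c_a\hat X_a$ modulo $\cA^0$. Using (\ref{e:frame}) we get
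$$ D_\ep^2\equiv-\sum_{a,b}g(X_a,X_b)\hat X_a\hat X_b\equiv-\sum_a\hat X_a^2
\pmod{\cA^1}. $$
Hence $\sum\|\hat X_au\|^2\le\|D_\ep u\|^2+C\|u\|_1\|u\|$, which gives the
case $s=0$. Apply this case to $\hat X_{a_1}\cdots\hat X_{a_s}u$. The
commutator of this product with $D_\ep$ lies in $\cA^s$, so
$\|u\|_{s+1}\le C(\|D_\ep u\|_s+\|u\|_s)$. The lemma follows by induction.
\done

The next lemma says that a power of $\hat X$ is homotopic to zero, up to
derivatives of higher weight and terms of order $\ep$.

\begin{lem}\label{l:cartan}
Let $X\in\Gamma(A_j)$, and suppose $N_X^\nu=0$ on $k$-forms. There are
$U\in\cA$ of degree $-1$ and $B\in\cI_j$ of degree $0$ such that, on
$k$-forms,
$$ \hat X^\nu=d_\ep U+Ud_\ep+B . $$
\end{lem}
\pf Put $L=d_\ep\, i(X)+i(X)\,d_\ep$. By Lemma \ref{l:alg}(3) and
(\ref{e:frame}), $L\equiv\hat X+N_X$ modulo $\ep\cA$. So $(\hat X-L)^\nu$
agrees on $k$-forms with an element of $\ep\cA$. Since $\hat X$ is central
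modulo $\cI_j$, the binomial formula gives, on $k$-forms,
$$ \hat X^\nu\equiv\sum_{t=1}^\nu(-1)^{t+1}\binom\nu t L^t\hat X^{\nu-t}
\pmod{\cI_j}. $$
Take $U=\sum_{t=1}^\nu(-1)^{t+1}\binom\nu t\, i(X)L^{t-1}\hat X^{\nu-t}$.
The operator $d_\ep$ commutes with $L$, and it commutes with $\hat X$ modulo
$\cI_j$. Hence $d_\ep U+Ud_\ep$ equals the right hand side modulo $\cI_j$.
\done

\noindent{\bf Proof of Theorem \ref{t:apr}.}
We have $\|D_\ep^iu\|\le(K\ep^2)^{i/2}$ for all $i\ge1$. Lemma \ref{l:ell}
therefore gives, for every $s$,
\begin{equation}\label{e:start}
 \|u\|_s\le C,\qquad \|d_\ep u\|_s+\|d_\ep^*u\|_s\le C\ep .
\end{equation}
We prove by descending induction on $j=r,\dots,0$ that
\begin{equation}\label{e:ind}
 \|Bu\|\le C_B\,\ep^{\gamma_j}\qquad\mbox{for every }B\in\cI_j .
\end{equation}
For $j=r$ this follows from (\ref{e:start}), because $\cI_r=\ep\cA$.

Assume (\ref{e:ind}) for some $j\ge1$, and let $X$, $\nu$ be as in (1). The
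identity of Lemma \ref{l:cartan} and its adjoint give
$$ \hat X^\nu u=d_\ep Uu+e_1,\qquad (-1)^\nu\hat X^\nu u=d_\ep^*U^*u+e_2, $$
where $e_1=Ud_\ep u+Bu$ and $e_2=U^*d_\ep^*u+B^*u$. By (\ref{e:start}) and
(\ref{e:ind}), both $e_1$ and $e_2$ have norm at most $C\ep^{\gamma_j}$. The
forms $d_\ep Uu$ and $d_\ep^*U^*u$ are orthogonal, so
$\|d_\ep Uu\|\le\|e_1\|+\|e_2\|$. Thus
$$ \|\hat X^\nu u\|\le C\ep^{\gamma_j}. $$
As $\hat X$ is skew-adjoint,
$\|\hat X^iu\|^2\le\|\hat X^{i-1}u\|\,\|\hat X^{i+1}u\|$. Hence
$\|\hat X^iu\|\le\|\hat X^\nu u\|^{i/\nu}$, which is (1) for this $j$.

In particular, with $\nu=\nu_j$, we get $\|\hat Xu\|\le C\ep^{\gamma_{j-1}}$
for every $X\in\Gamma(A_j)$. Now
$D_\ep\hat Xu=\hat XD_\ep u+[D_\ep,\hat X]u$, and $[D_\ep,\hat X]$ lies in
the ideal $\cI_j$. So $\|D_\ep\hat Xu\|_s\le C\ep^{\gamma_j}$, and Lemma
\ref{l:ell} gives $\|\hat Xu\|_s\le C\ep^{\gamma_{j-1}}$ for all $s$. Every
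element of $\cI_{j-1}$ is the sum of an element of $\cI_j$ and finitely many
terms $S\hat X$, with $S\in\cA$ and $X\in\Gamma(A_j)$. This proves
(\ref{e:ind}) for $j-1$.

Statement (2) is the case $j=0$ of (\ref{e:ind}), since
$S-S|_{\ep=0}\in\cI_0$ and $\gamma_0=\gamma$. Taking $S=d_\ep$ and
$S=d_\ep^*$, and using (\ref{e:start}), we obtain the bounds for $d_0u$ and
$d_0^*u$. The rest of (3) follows from $1-\Pi=\sigma d_0+\sigma^*d_0^*$.
\done

\section{Proof of Theorem \ref{t:main}}

Put $R_\ep=\Theta_\ep R\,\Theta_\ep^{-1}$. The maps $\sigma$, $d_0$ and $\Pi$
commute with $\Theta_\ep$. So $R_\ep$ is a polynomial in $\sigma$, $d_0$ and
$d_\ep$, and it belongs to $\cA$. Both $R_\ep$ and $R_\ep^*$ reduce to $\Pi$
at $\ep=0$. By Theorem \ref{t:apr}, every $u$ in the spectral subspace
considered there satisfies
\begin{equation}\label{e:close}
 \|\Pi R_\ep u-u\|+\|\Pi R_\ep^*u-u\|\le C\ep^\gamma\|u\| .
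\end{equation}

Now take $u=\Theta_\ep\omega_\ep(c)$, and put $\alpha=\Pi R_\ep u$ and
$\beta=\Pi R_\ep^*u$. Let $P$ be the orthogonal projection onto the
$L^2$-closure of $\Theta_\ep d_c\cR^{k-1}$. By Lemma \ref{l:rumin},
$\Theta_\ep^{-1}\alpha=\Pi R\,\omega_\ep(c)$ is a $d_c$-cocycle representing
$c$. Hence
$$ \Theta_\ep\rho_\ep(c)=\alpha-P\alpha . $$
On the other hand, for $\phi\in\cR^{k-1}$,
$$ (\beta,\Theta_\ep d_c\phi)=(u,\Theta_\ep Rd_c\phi)
=(u,d_\ep\Theta_\ep R\phi)=0 . $$
So $P\beta=0$ and $\|P\alpha\|\le\|\alpha-\beta\|$. By (\ref{e:close}),
$$ \|u-\Theta_\ep\rho_\ep(c)\|\le\|u-\alpha\|+\|\alpha-\beta\|
\le C\ep^\gamma\|u\| . $$
This is the required estimate. If $r=2$ and $A_2$ has rank $p$, then
$Q-n=p$, so $\gamma\ge1/(p+1)$. \done

\section{Proof of Theorem \ref{t:pure}}

(1) Since $\Theta_\ep=\ep^w$ on $\cR^k$, the identities (\ref{e:chain})
imply, for $\alpha,\beta\in\cR^k$,
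\begin{equation}\label{e:lift}
 \alpha\in\im d_c\ \Longrightarrow\ R_\ep\alpha\in\im d_\ep,\qquad
 d_c^*\beta=0\ \Longrightarrow\ d_\ep^*R_\ep^*\beta=0 .
\end{equation}
Indeed $R_\ep d_c\phi=\ep^{-w}d_\ep\Theta_\ep R\phi$, and
$(R_\ep^*\beta,d_\ep\psi)=\ep^w(\beta,d_c\Pi R\,\Theta_\ep^{-1}\psi)$.

Let $\cP$ be the space of polynomials $\sum\ep^mf_m$, where $f_m$ is a smooth
form whose weights belong to $\{w-m,w-m+2,\dots,w+m\}$. In each of the
operators $d_\ep$, $R_\ep$, $\sigma$ and their adjoints, the coefficient of
$\ep^j$ changes weights by $\pm j$. So these operators preserve $\cP$.

Write $\rho=\rho(c)$. We construct $k$-forms $a_m,b_m\in\cP$, $m\ge1$, such
that
$$ a_m-R_\ep\rho\in\im d_\ep,\qquad d_\ep^*b_m=0,\qquad
\ep^m\mbox{ divides }a_m-b_m . $$
Start with $a_1=R_\ep\rho$ and $b_1=R_\ep^*\rho$. Suppose
$a_m-b_m=\ep^mf+O(\ep^{m+1})$. By Lemma \ref{l:hodge},
$$ f=d_0\sigma f+d_0^*\sigma^*f+\alpha+\beta,\qquad
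\alpha+\beta=\Pi f,\quad\alpha\in\im d_c,\quad d_c^*\beta=0, $$
with $\alpha$ and $\beta$ smooth. If $m$ is odd, then $\Pi f=0$ and
$\alpha=\beta=0$. So $\ep^m\alpha$ and $\ep^m\beta$ always belong to $\cP$.
By (\ref{e:lift}), the forms
$$ a_{m+1}=a_m-\ep^m(d_\ep\sigma f+R_\ep\alpha),\qquad
b_{m+1}=b_m+\ep^m(d_\ep^*\sigma^*f+R_\ep^*\beta) $$
have the required properties.

Let $u_\ep=\ep^{-w}\Theta_\ep\omega_\ep(c)$. The form $a_m-u_\ep$ is
$d_\ep$-exact, and $b_m-u_\ep$ is killed by $d_\ep^*$. They are orthogonal,
so
$$ \|a_m-u_\ep\|\le\|a_m-b_m\|\le C\ep^m . $$
Also $D_\ep(a_m-u_\ep)=d_\ep^*(a_m-b_m)$. Lemma \ref{l:ell} now gives
$\|a_m-u_\ep\|_s\le C\ep^m$ for all $s$. The ordinary Sobolev norm of order
$s$ is at most $C\ep^{-rs}\|\cdot\|_s$, and all weights are at most $Q$.
Therefore
$$ \|u_\ep-a_m\|_{H^s}+\|\omega_\ep(c)-\ep^w\Theta_\ep^{-1}a_m\|_{H^s}
\le C\ep^{m-rs-Q}. $$
Here $m$ is arbitrary and $a_m=\rho+O(\ep)$, so $u_\ep=\rho+O(\ep)$ in
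$C^\infty$. Because $a_m\in\cP$, the form $\ep^w\Theta_\ep^{-1}a_m$ is a
polynomial in $\ep^2$. Each of its coefficients is independent of $m$ for
large $m$, since $\ep^m$ divides $a_{m+1}-a_m$. This gives the expansion of
$\omega_\ep(c)$.

It remains to identify the leading term $\omega^{(0)}$. The harmonic
equations read $d\omega_\ep(c)=0$ and $\sum_j\ep^{2j}d_j^*\omega_\ep(c)=0$.
Hence $d\omega^{(0)}=d_0^*\omega^{(0)}=0$. It follows that
$\sigma\omega^{(0)}=0$, $q\omega^{(0)}=0$ and $R\omega^{(0)}=\omega^{(0)}$.
Since $\Pi\omega_\ep(c)=\Pi u_\ep\to\rho$, we conclude that
$\omega^{(0)}=R\Pi R\,\omega^{(0)}=R\rho$.

\vspace{0.1in}
(2) The eigenvalues of $d_\ep^*d_\ep$ on $d_\ep^*\Omega^{k+1}$ are
$\ep^2\lambda_j(\ep)$. On $\cR^k$ we now have
$\Theta_\ep d_c\Theta_\ep^{-1}=\ep^\ell d_c$, so (\ref{e:chain}) becomes, on
$k$-forms,
\begin{equation}\label{e:scaled}
 d_\ep R_\ep\Pi=\ep^\ell R_\ep d_c\Pi,\qquad
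 \Pi R_\ep d_\ep=\ep^\ell d_c\Pi R_\ep .
\end{equation}
Taking adjoints, we see that $\Pi R_\ep^*$ maps $\im d_\ep^*$ into
$\im d_c^*$, and $R_\ep^*$ maps $\im d_c^*$ into $\im d_\ep^*$.

Fix a $j$-dimensional subspace $V\subset d_c^*\cR^{k+1}$. For $f\in V$ let
$f'$ be the component of $R_\ep f$ in $\im d_\ep^*$. Both $R_\ep f$ and
$R_\ep^*f$ are $f+O(\ep)$, and the second lies in $\im d_\ep^*$. So
$f'=f+O(\ep)$ in $L^2$. By (\ref{e:scaled}),
$d_\ep f'=\ep^\ell(d_cf+O(\ep))$. These estimates are uniform on the unit
sphere of $V$. Apply the min-max principle and take the infimum over $V$:
$$ \limsup_{\ep\to0}\ \ep^{2-2\ell}\lambda_j(\ep)\le\lambda_j . $$

In particular $\lambda_j(\ep)$ is bounded. Let $u$ be a unit vector in the
span of the first $j$ eigenforms of $d_\ep^*d_\ep$ in
$d_\ep^*\Omega^{k+1}$. Then (\ref{e:close}) applies to $u$, and also to
$d_\ep u$ in degree $k+1$. Let $u'$ be the component of $\Pi R_\ep u$ in
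$\im d_c^*$. Since $\Pi R_\ep^*u\in\im d_c^*$, (\ref{e:close}) gives
$\|u'-u\|=o(1)$, uniformly in $u$. By (\ref{e:scaled}) and (\ref{e:close}),
$$ \ep^{2\ell}\|d_cu'\|^2=\|\Pi R_\ep d_\ep u\|^2
\le(1+o(1))\,\ep^2\lambda_j(\ep). $$
The min-max principle gives
$\lambda_j\le\liminf\ep^{2-2\ell}\lambda_j(\ep)$. \done

\section{Proof of Theorem \ref{t:sharp}}

\subsection{The example}

We use the classical torus bundles of Kuga. Let $\mathcal O\subset M_2(\RR)$
be an order in an indefinite quaternion division algebra over $\mathbb Q$.
Let $\Gamma$ be a torsion free subgroup of finite index in its group of
units of norm one. Then $Y=\Gamma\backslash SL_2(\RR)$ is a circle bundle
over a closed hyperbolic surface $\Sigma$. Let $SL_2(\RR)$ act on
$W=M_2(\RR)^p$ by left multiplication, and consider the closed manifold
$$ M=(\Gamma\ltimes\mathcal O^p)\backslash(SL_2(\RR)\ltimes W). $$
Take the standard basis of $\mathfrak{sl}_2$, with $[H,X_\pm]=\pm2X_\pm$ and
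$[X_+,X_-]=H$. The module $W$ is a sum of $2p$ copies of $\RR^2$. They have
bases $y_i,z_i$ with $X_+y_i=z_i$, $X_-z_i=y_i$, $Hz_i=z_i$ and $Hy_i=-y_i$.
Declare the left invariant fields $X_\pm,H,y_i,z_i$ to be orthonormal and
$\nabla$-parallel. They are divergence free.

Let $A_2$ be spanned by $z_1,\dots,z_p$, and let $A_1=A_2^\perp$. The only
nonzero brackets of basis vectors in the osculating algebra are
$[X_+,y_i]=z_i$, $i\le p$. So $A_1$ has step two and corank $p$, and $H$ and
$X_-$ are central in the osculating algebra.

Let $V\subset\Lambda^pW^*$ be the $\mathfrak{sl}_2$-module generated by the
product $y^1\wedge\cdots\wedge y^p$ of dual basis vectors. It is irreducible
of dimension $p+1$. The elements $X_+,X_-,H$ act on it by operators
$N,N^*,S$. There is an orthonormal basis $v_0,\dots,v_p$ of $V$, with
$v_j\in\Lambda^{p,p+j}$, such that
$$ Sv_j=(p-2j)v_j,\qquad Nv_0=0,\qquad
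Nv_j=\kappa_jv_{j-1},\quad\kappa_j\ne0\quad(1\le j\le p). $$

The space $\Omega(Y)\wedge V$ of forms on $M$ is preserved by $d$ and by
$\Theta_\ep$. It is also preserved by $d^*$. Indeed its coefficients are
constant on the fibres of $M\to Y$, and the adjoints of $X_\pm,H$ on
$\Lambda^pW^*$ are $X_\mp,H$, which preserve $V$. On this space
$\ep^{-1}d_\ep$ is the differential of the flat connection on $Y\times V$
whose derivatives along $X_+,X_-,H$ are
\begin{equation}\label{e:conn}
 X_++\ep^{-1}N,\qquad X_-+\ep N^*,\qquad H+S .
\end{equation}
The corresponding local system is the pull-back of the one defined on
$\Sigma$ by $\Gamma\to GL(V)$. Since $\chi(\Sigma)<0$, we have
$H^1(\Sigma;V)\ne0$. This group injects into $H^1(Y;V)$, because the fibres
of $Y\to\Sigma$ are connected. Hodge theory on $Y$ thus gives, for each
$\ep$, a $d_\ep$-harmonic $(p+1)$-form on $M$,
$$ u=\theta^+\wedge\alpha+\theta^-\wedge\beta+\theta^0\wedge\psi,
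\qquad\|u\|=1 . $$
Here $\theta^\pm,\theta^0$ are dual to $X_\pm,H$, and $\alpha,\beta,\psi$ are
functions from $Y$ to $V$. We write $\alpha=\sum\alpha_jv_j$, and similarly
for $\beta$ and $\psi$. Let $c_\ep$ be the class of $\Theta_\ep^{-1}u$.

\subsection{The lower bound}

Put $\mu=\ep^{1/(p+1)}$ and $\eta=\|d_0u\|+\|d_0^*u\|$. The form
$\Theta_\ep\rho_\ep(c_\ep)$ is a section of $\ker d_0\cap\ker d_0^*$, so
$\eta\le C\|u-\Theta_\ep\rho_\ep(c_\ep)\|$. It suffices to show that
$\eta\ge C^{-1}\mu$.

Let $\xi=\ep X_+$. By (\ref{e:conn}), the equations $d_\ep u=d_\ep^*u=0$ are
\begin{align}
 (\xi+N)\psi&=\ep\,(H+S-2)\alpha,\label{e:s1}\\
 (\xi+N)\beta&=\ep\,\bigl((X_-+\ep N^*)\alpha+\psi\bigr),\label{e:s2}\\
 (H+S+2)\beta&=(X_-+\ep N^*)\psi,\label{e:s3}\\
 (\xi-N^*)\alpha&=\ep\,\bigl((S-H)\psi-(X_--\ep N)\beta\bigr).\label{e:s4}
\end{align}
Here $\gamma_1=1$. Apply Theorem \ref{t:apr}(1) to $H$ and $X_-$ with
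$\nu=1$, and to $X_+$ with $\nu=p+1$. This gives
\begin{equation}\label{e:up}
 \|\nabla_Hu\|+\|\nabla_{X_-}u\|\le C,\qquad
 \|\xi^iu\|\le C\mu^i\quad(0\le i\le p+1).
\end{equation}
On our subspace $d_0=\theta^+\wedge N$. So $\eta$ is comparable to
$\|N^*\alpha\|+\|N\beta\|+\|N\psi\|$. Since $\eta\le C\mu$ by Theorem
\ref{t:apr}(3),
\begin{equation}\label{e:mass}
 \|\alpha_p\|^2+\|\beta_0\|^2+\|\psi_0\|^2=1-O(\mu^2).
\end{equation}
From (\ref{e:s1}), (\ref{e:s2}), (\ref{e:s4}) and (\ref{e:up}) we also get
\begin{equation}\label{e:xi}
 \|\xi u\|\le C(\eta+\ep).
\end{equation}

Define test functions $\tilde\alpha,\tilde\psi:Y\to V$ by
$$ \tilde\alpha_p=\alpha_p,\quad
\tilde\alpha_{j-1}=\kappa_j^{-1}\xi\tilde\alpha_j;\qquad
\tilde\psi_0=\psi_0,\quad\tilde\psi_j=-\kappa_j^{-1}\xi\tilde\psi_{j-1}. $$
By (\ref{e:up}), $\tilde\alpha=\alpha_pv_p+O(\mu)$ and
$\tilde\psi=\psi_0v_0+O(\mu)$ in $L^2$. With
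$\kappa=\kappa_1\cdots\kappa_p$,
$$ (\xi+N)^*\tilde\alpha=-\kappa^{-1}(\xi^{p+1}\alpha_p)\,v_0,\qquad
(\xi-N^*)^*\tilde\psi=\kappa^{-1}\bigl((-\xi)^{p+1}\psi_0\bigr)\,v_p . $$
Set $J=(\kappa\ep)^{-1}(\psi_0,\xi^{p+1}\alpha_p)$. Take the inner product of
(\ref{e:s1}) with $\tilde\alpha$, and of (\ref{e:s4}) with $\tilde\psi$, and
divide by $\ep$. As $H$ is skew-adjoint, (\ref{e:up}) gives
$$ J=(p+2)\|\alpha_p\|^2+O(\mu),\qquad
J=p\|\psi_0\|^2-(X_-\beta_0,\psi_0)+O(\mu). $$
The $v_0$-component of (\ref{e:s3}) is $(H+p+2)\beta_0=X_-\psi_0$. Hence
$-(X_-\beta_0,\psi_0)=(p+2)\|\beta_0\|^2$. Adding the two expressions for
$J$ and using (\ref{e:mass}), we find
$$ 2J\ge p-O(\mu). $$
On the other hand, by (\ref{e:up}) and (\ref{e:xi}),
$$ |J|\le C\ep^{-1}\|\xi\psi_0\|\,\|\xi^p\alpha_p\|\le C\mu^{-1}(\eta+\ep). $$
Since $\ep=o(\mu)$, it follows that $\eta\ge C^{-1}\mu$ for small $\ep$.
\done

\section{Proof of Theorem \ref{t:fail}}

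Both examples start from an oriented product $M=Y\times S^1$, on which the
generator $\partial_t$ of the circle is a Killing field for every $g_\ep$.
A harmonic form $\omega$ is then invariant, and $i(\partial_t)\omega$ is
closed. By a {\it limit form} we mean a weak $L^2$-limit of a bounded
sequence of $d_\ep$-harmonic forms, with $\ep\to0$. By Theorem
\ref{t:apr}(3), limit forms are killed by $d_0$ and $d_0^*$. Up to constants,
$\Theta_\ep$ intertwines the Hodge stars of $g_\ep$ and $g$. So the star of
$g$ takes limit forms to limit forms.

\vspace{0.1in}
(1) It is enough to treat $l=1$ and $k=m+1$. For the other cases, take the
product with a flat torus of dimension $l-1$, whose directions are added to
$A_1$, and multiply $u_\ep$ by a parallel form of degree $k-m-1$.

Let $Z$ be a closed oriented hyperbolic manifold of dimension $m+1$ with
$b_1(Z)>2\binom{2m+1}m$. For $m=1$ this is a surface of large genus. For
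$m\ge2$ we use Millson's theorem \cite{Mi} that closed hyperbolic manifolds
of any given dimension can have arbitrarily large first Betti number. Let
$Y$ be the unit tangent bundle of $Z$, with a metric $g_Y$, its contact form
$\theta$ and its geodesic field $X$. Put
$$ \tau=dt-\theta,\qquad A_1=\ker\tau,\qquad A_2=\RR\,\partial_t,\qquad
g=g_Y+\tau^2 . $$
The osculating algebra is $\mathfrak h_{2m+1}\oplus\RR$. The Gysin sequence
gives
$$ b_{m+1}(M)\ge b_m(Y)\ge b_m(Z)=b_1(Z). $$

A limit form of degree $m+1$ can be written $u=\alpha+\tau\wedge\beta$, where
$\alpha$ and $\beta$ are $L^2$-forms on $Y$ and $d\beta=0$. The equation
$d_0u=0$ says that $d\theta\wedge\beta=0$. Hence $d\theta\wedge i(X)\beta=0$.
Multiplication by $d\theta$ is injective on $(m-1)$-forms annihilated by
$i(X)$, so $i(X)\beta=0$. By Cartan's formula, $\beta$ belongs to the space
$I$ of $L^2$-forms of degree $m$ which are invariant under the geodesic flow.
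Applying this to $*u$, we get $*_Y\alpha\in I$ as well.

The geodesic flow is ergodic by Hopf's theorem, and this implies
$\dim I\le\binom{2m+1}m$. To see it, take a longer list
$\beta_1,\beta_2,\dots$ in $I$. Let $j$ be the first index such that
$\beta_1,\dots,\beta_j$ are pointwise dependent on a set of positive measure.
That set is invariant, hence of full measure. So
$\beta_j=\sum_{i<j}f_i\beta_i$ with uniquely determined measurable functions
$f_i$. These are invariant, and therefore constant.

Thus all limit forms of degree $m+1$ lie in a fixed space $F$ with
$\dim F\le2\binom{2m+1}m<b_{m+1}(M)$. For each $\ep$ choose a
$d_\ep$-harmonic form $u_\ep\perp F$ of norm one. Every weak limit point of
this family lies in $F\cap F^\perp$. So $u_\ep\to0$ weakly.

\vspace{0.1in}
(2) Let $Y=\Gamma\backslash SL_2(\RR)$ be as in \S7. Then
$b_2(M)\ge b_1(Y)>0$. Declare the fields
$$ e_1=\tfrac12H+\partial_t,\qquad e_2=\tfrac12(X_++X_-),\qquad
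e_3=\tfrac12(X_+-X_-),\qquad e_4=\partial_t $$
to be orthonormal. They are divergence free, and
$$ [e_1,e_2]=e_3,\qquad[e_1,e_3]=e_2,\qquad[e_2,e_3]=e_4-e_1 . $$
So $A_1=\langle e_1,e_2\rangle$, $A_2=\langle e_3\rangle$ and
$A_3=\langle e_4\rangle$ define an Engel structure, of a well known kind
(cf. \cite{Mit}). In the dual coframe $d_0e^3=-e^1\wedge e^2$ and
$d_0e^4=-e^2\wedge e^3$. It follows that in degree two
$\ker d_0\cap\ker d_0^*$ is spanned by $e^1\wedge e^3$ and $e^2\wedge e^4$.

Let $\omega$ be a $g_\ep$-harmonic $2$-form, and write
$i(e_4)\omega=\beta_1e^1+\beta_2e^2+\beta_3e^3$. This form is closed, so
$$ e_1\beta_2-e_2\beta_1=\beta_3,\qquad e_1\beta_3-e_3\beta_1=\beta_2 . $$
Eliminate $\beta_3$. The forms $e^1\wedge e^4$ and $e^2\wedge e^4$ have the
same weight, so the coefficients of
$\Theta_\ep\omega=\sum_{i<j}u_{ij}\,e^i\wedge e^j$ satisfy
$$ (e_1^2-1)\,u_{24}=(e_1e_2+e_3)\,u_{14}. $$
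This equation does not contain $\ep$, and so it holds for every limit form
$u$ in the sense of distributions. For a limit form $u_{14}=0$, and
therefore $e_1^2u_{24}=u_{24}$. If $\phi$ is smooth, the function
$y(s)=(u_{24},\phi\circ\exp se_1)$ is bounded on $\RR$ and satisfies $y''=y$.
Hence $y=0$, and $u_{24}=0$. The same argument for $*u$ gives $u_{13}=0$. So
every limit form of degree two vanishes, which proves (2). \done

\begin{thebibliography}{99}

\bibitem{AQ} P. Albin and H. Quan, Sub-Riemannian limit of the differential
form heat kernels of contact manifolds, Int. Math. Res. Not. (2022);
arXiv:1912.02326.

\bibitem{BF} A. Baldi and B. Franchi, Differential forms in Carnot groups: a
$\Gamma$-convergence approach, Calc. Var. Partial Differential Equations 43
(2012), 211--229.

\bibitem{DH} S. Dave and S. Haller, Graded hypoellipticity of BGG sequences,
Ann. Global Anal. Geom. 62 (2022), 721--789. Theorems are quoted as in
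arXiv:1705.01659.

\bibitem{Di} J. Dixmier, Cohomologie des alg\`ebres de Lie nilpotentes, Acta
Sci. Math. Szeged 16 (1955), 246--250.

\bibitem{Fo} R. Forman, Spectral sequences and adiabatic limits, Comm. Math.
Phys. 168 (1995), 57--116.

\bibitem{Ge} Z. Ge, On adiabatic limits and Rumin's complex,
arXiv:dg-ga/9410003 (1994).

\bibitem{Gr} M. Gromov, Carnot-Carath\'eodory spaces seen from within, in
Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

\bibitem{Ha} S. Haller, Analytic torsion of generic rank two distributions in
dimension five, J. Geom. Anal. 32 (2022); arXiv:2107.02062.

\bibitem{Ki} A. Kitaoka, Harmonic forms and the Rumin complex on Sasakian
manifolds, arXiv:2204.03446.

\bibitem{MM} R. Mazzeo and R. Melrose, The adiabatic limit, Hodge cohomology
and Leray's spectral sequence for a fibration, J. Differential Geom. 31
(1990), 185--213.

\bibitem{Mi} J. Millson, On the first Betti number of a constant negatively
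curved manifold, Ann. of Math. 104 (1976), 235--247.

\bibitem{Mit} Y. Mitsumatsu, Geometry and dynamics of Engel structures,
preprint, 2018.

\bibitem{PS} W. Prager and J. L. Synge, Approximations in elasticity based on
the concept of function space, Quart. Appl. Math. 5 (1947), 241--269.

\bibitem{R94} M. Rumin, Formes diff\'erentielles sur les vari\'et\'es de
contact, J. Differential Geom. 39 (1994), 281--330.

\bibitem{R99} M. Rumin, Differential geometry on C-C spaces and application
to the Novikov-Shubin numbers of nilpotent Lie groups, C. R. Acad. Sci. Paris
S\'er. I 329 (1999), 985--990.

\bibitem{R00} M. Rumin, Sub-Riemannian limit of the differential form
spectrum of contact manifolds, Geom. Funct. Anal. 10 (2000), 407--452.

\bibitem{R01} M. Rumin, Around heat decay on forms and relations of nilpotent
Lie groups, S\'emin. Th\'eor. Spectr. G\'eom. 19 (2001), 123--164.

\end{thebibliography}
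\end{document}
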